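# Replacing the Experiment with a Deterministic Rule: Identification and Optimal Rates Using Imperfect Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms randomize treatments because the data logged by their algorithms are confounded. Gui (2024) showed that in a linear model these logs can replace up to half of a randomized experiment. I determine when the randomization can be dropped entirely. The firm switches from its confounded algorithm to a deterministic rule based on covariates that need not be valid instruments. The outcome is an unknown nonseparable function of the treatment and a scalar unobservable, whose distribution may drift between the samples by an unknown monotone trend. I give a necessary and sufficient condition for identification in terms of observables. It holds for every trend that moves in one direction, however large. Under a moderate trend, iterated quantile matching attains the best rate available to any adaptive randomized experiment. Under strong concave trends with finitely many treatments, I find the exact minimax exponent and the threshold at which it falls below 1/2.

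## 1 Introduction

A platform that wants to know how rankings, prices or ad spending affect its customers cannot read the answer from its logs, because its algorithm gave different treatments to different kinds of customers. The usual remedy is to assign treatments at random. This is costly, since many customers then receive a treatment that the firm believes to be wrong for them.

Gui (2024) showed how to lower this cost using imperfect instruments, which are covariates that predict the treatment but may violate the exclusion restriction. His variance formula assumes an additive error, an identical distribution of unobservables in the two samples, and a randomized treatment in one of them. When the treatment has the same variance in both samples, the saving is at most 50%.

This paper asks whether the treatment must be randomized at all. Suppose the firm replaces its old algorithm with a rule $X=a(Z)$ that depends only on logged covariates. The rule can be one the firm wants to run anyway. Table 1 describes the resulting data.

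**Table 1: The two samples**

| Sample | Observed | Treatment assignment | Unobservable |
|---|---|---|---|
| Observational ($O$) | $Y,X,Z$ | unknown and confounded | distributed as $U$ |
| Rule ($E$) | $Y,X,Z$ | $X=a(Z)$ | distributed as $\tau(U)$, with $\tau$ unknown |

Neither sample identifies a causal effect alone. A before-and-after comparison also fails, because the trend $\tau$ affects everyone and no group need keep its old treatment. For the model $Y=F(X,U)$, under regularity and connectedness conditions, I prove three results.

1. **Identification (Theorem 1).** The data define a map that sends one outcome curve to another by matching quantiles. Both $F$ and $\tau$ are identified if and only if no two fixed curves of this map cross.
2. **No loss in rate (Theorems 2 and 3).** Suppose the trend is moderate, the treatment has dimension $d$, and $F$ has smoothness $s$. Then all quantile dose-response curves can be estimated uniformly at rate $(\log n/n)^{s/(2s+d)}$. No experiment on $n$ units has a better rate, even with adaptive randomization and unlimited observational data.
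3. **The cost of a strong trend (Theorem 4).** With finitely many treatments and a concave trend, the minimax exponent is $\min\{1/2,\ \log(1/\rho)/\log\lambda\}$. Here $\lambda$ bounds the slope of the trend, and $\rho$ measures how weakly the old algorithm mixed the rule's groups. The experimental exponent survives exactly when $\lambda\rho^2\le1$.

Section 2 discusses related work and Section 3 states the model. Section 4 covers identification and estimation, and Section 5 compares the estimator with randomized experiments. Section 6 treats strong trends and click outcomes. Section 7 discusses limitations. The main proofs are in the Appendix.

## 2 Literature Review

Work on combining experimental and observational data keeps a randomized treatment in one sample (Kallus, Puli and Shalit, 2018; Rosenman et al., 2023; Gui, 2024). I take from Gui the idea that a second sample can cancel the bias of an imperfect instrument (Nevo and Rosen, 2012). Richardson and Tchetgen Tchetgen (2022) and Dukes et al. (2022) use a related cancellation with an unexposed reference population.

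The closest identification results build on changes-in-changes (Athey and Imbens, 2006), from which I take the monotone model and quantile matching.

- De Chaisemartin and D'Haultfœuille (2018) use a control group with a stable treatment distribution.
- D'Haultfœuille, Hoderlein and Sasaki (2023) use a crossing point of the treatment distributions and stable selection on treatment rank.
- Ishihara (2020) needs no stayers, but conditions on each unit's treatments in both periods.
- Chen (2026) uses a panel with quasi-stayers and a restricted, stable copula between treatment and outcome.

I use none of these devices, and I recover the trend jointly with the structural function. The models are not nested. Several of these papers allow richer heterogeneity or different time effects, and I require a known rule in one sample.

Torgovitsky (2015) and D'Haultfœuille and Février (2015) identify nonseparable models from a binary instrument by iteration, assuming a monotone first stage with a scalar error. Caetano and Escanciano (2021) use variation of the first stage across covariates. Without first-stage restrictions, nonparametric instrumental quantile regression is generally ill-posed (Horowitz and Lee, 2007; Chen and Pouzo, 2012). The additive version of my argument gives instead an integral equation of the second kind, a familiar device (Carrasco, Florens and Renault, 2007; Su and Lu, 2013). My contribution concerns the nonseparable model with an unknown nonlinear trend.

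The proofs borrow the contraction of ratios under positive maps from Birkhoff (1957). The invariant curves are related to the connecting orbits of Dancer and Hess (1991). The threshold $\lambda\rho^2=1$ has the form found by Kesten and Stigum (1966) for branching processes.

## 3 Setup

Treatments lie in a compact metric space $\mathcal X$ with a probability measure $\nu$ of full support. The main cases are a finite set and $[0,1]^d$, each with the uniform measure. The outcome is
$$
Y=F(X,U),\qquad U\in[0,1],
$$
where $F$ is continuous and strictly increasing in $u$.

The index $U$ collects every determinant of the outcome other than the treatment, including any direct effect of the covariates $Z$. Thus $Z$ need not be a valid instrument. Let $K=a(Z)\in\mathcal X$ be the treatment that the rule prescribes. It can be computed in both samples. The data are two independent i.i.d. samples of $(K,X,Y)$, with laws $P_O$ and $P_E$.

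The target is $Q(x,\alpha)$, the $\alpha$-quantile of the potential outcome $F(x,U)$ in population $O$. Its integral over $\alpha$ is the average dose-response curve.

I write $\|\cdot\|$ for the supremum norm, $\operatorname{osc}v=\sup v-\inf v$, and $\nu(v)=\int v\,d\nu$. Positive constants $c$ and $C$ may change from line to line.

### 3.1 Assumptions

**Assumption 1 (Rule).** $X=K$ in sample $E$.

**Assumption 2 (Common trend).** For some increasing homeomorphism $\tau$ of $[0,1]$, the law of $(K,U)$ in $E$ equals the law of $(K,\tau(U))$ in $O$. Given $K$, the support of $U$ is $[0,1]$.

Gui's assumption of identical distributions corresponds to $\tau(u)=u$. Assumption 2 lets the distribution of $U$ change, provided that the joint law of $K$ and the rank of $U$ does not.

**Assumption 3 (Regularity and connectedness).**

1. $K$ has a density with respect to $\nu$ that is bounded away from zero.
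2. In sample $O$, the pair $(X,U)$ given $K=k$ has density $\ell(x|k)\,r(u|x,k)$. The conditional densities $\ell$ and $r$ are continuous in all arguments, and $r>0$.
3. The Markov chain with transition density $\ell$ has a strictly positive $m$-step density for some $m$.
4. $\tau$ is continuously differentiable and $\tau'>0$.

Part 2 allows strong confounding. With $r_-=\inf r$ and $r_+=\sup r$, the ratio $r_+/r_-$ can be any finite number. Part 3 is the relevance condition: moving repeatedly from the rule's treatment to the old treatment must connect all treatments. It can hold even if no unit's old treatment is close to its new one.

A *structure* consists of $F$, $\tau$ and a law of $(K,X,U)$ in $O$, with sample $E$ generated according to Assumptions 1 and 2. The true structure is *identified* if every structure $(\tilde F,\tilde\tau,\ldots)$ with the same $P_O$ and $P_E$ is a relabeling of it. This means
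$$
\tilde F(x,w)=F(x,\varphi(w)),\qquad \tilde\tau=\varphi^{-1}\circ\tau\circ\varphi
$$
for an increasing homeomorphism $\varphi$. Identification determines $Q$ and each unit's counterfactual outcomes. Competing structures are not required to satisfy Assumption 3.

## 4 Estimation Strategies

### 4.1 Intuition

Suppose first that the outcome is $f(X)$ plus an error, and that the trend adds a constant $\mu$. Define $Lf(k)=\int f(x)\ell(x|k)\,\nu(dx)$. Then
$$
\Delta(k):=E_E[Y|K=k]-E_O[Y|K=k]=\mu+f(k)-Lf(k).
$$
The error cancels because both means condition on $K$ and neither conditions on the old treatment. This is the Poisson equation of the chain. The constant $\mu$ is the stationary mean of $\Delta$, and $f=\sum_{j\ge0}L^j(\Delta-\mu)$ up to a constant. The series converges geometrically. A valid instrument alone would reveal only $Lf$, which is unstable to invert.

A nonlinear trend cannot be differenced out. It can stretch the gaps between groups and so imitate a treatment effect. The results below describe when the averaging performed by $L$ overcomes this stretching.

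### 4.2 Identification

A *curve* is a Borel function $q$ with $q(x)$ in the support of $Y$ given $K=x$ in sample $E$. Define the curve $\mathcal Mq$ by
$$
P_E\big(Y\le \mathcal Mq(k)\mid K=k\big)=P_O\big(Y\le q(X)\mid K=k\big),
$$
using the continuous versions of the conditional laws. The *matching map* $\mathcal M$ depends only on observables. A curve is *fixed* if $\mathcal Mq=q$. Two curves *cross* if their difference takes both positive and negative values.

**Theorem 1.** *Under Assumptions 1–3, the structure is identified if and only if no two fixed curves of $\mathcal M$ cross. In particular, it is identified if there are no points $u<u'$ with $\tau(u)<u$ and $\tau(u')>u'$. This covers every trend with $\tau(u)\ge u$ for all $u$, and every trend with $\tau(u)\le u$ for all $u$.*

To study $\mathcal M$, write $q(x)=F(x,v(x))$ and call $v$ the *level* of $q$. The structural curves $F(\cdot,u)$ are those with constant level. Define $\Psi v$ by
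$$
P_O\big(U\le\Psi v(k)\mid K=k\big)=P_O\big(U\le v(X)\mid K=k\big).
$$
By Assumptions 1 and 2, the level of $\mathcal Mq$ is $\Phi v:=\tau\circ\Psi v$. Also define the *mixing coefficient*
$$
\rho=1-\frac{r_-}{r_+}\,\min_{k,k'}\int\min\{\ell(x|k),\ell(x|k')\}\,\nu(dx). \tag{1}
$$

**Lemma 1.** *Under Assumptions 1–3, there are $c,c_1,C>0$ such that the following hold.*

*(a) $\Phi$ maps the constant $u$ to the constant $\tau(u)$. If $\omega$ is the modulus of continuity of $\ell r$, then $|\Phi v(k)-\Phi v(k')|\le C\,\omega(\operatorname{dist}(k,k'))\operatorname{osc}v$.*

*(b) $\Phi$ is monotone and Lipschitz in the supremum norm. For $v\le v'$,*
$$
cL(v'-v)\le\Phi v'-\Phi v\le c^{-1}L(v'-v),
$$
$$
c_1\nu(v'-v)\le\Phi^mv'-\Phi^mv\le c_1^{-1}\nu(v'-v).
$$

*(c) $\operatorname{osc}\Phi^mv\le\tau^m(\sup v)-\tau^m(\inf v)-c_1\operatorname{osc}v$.*

*(d) $\inf v\le\Psi v\le\sup v$ and $\operatorname{osc}\Psi v\le\rho\operatorname{osc}v$.*

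Let $\lambda=\max\tau'$. If $\lambda\rho<1$, part (d) forces every fixed curve to have constant level, so the structure is identified whatever the shape of the trend.

The constant 1 is sharp. Take two treatments, let $U$ be uniform and independent of $(K,X)$ in $O$, and let $P_O(X=K\mid K)=(1+\rho)/2$ with $0<\rho<1$. Choose $\tau$ with $\tau(1/2)=1/2$, with slope $1/\rho$ near $1/2$, and with slope at most $1/\rho$ elsewhere. For small $t>0$, the level $(1/2+t,\,1/2-t)$ is fixed and crosses the constant $1/2$. So $\lambda\rho=1$ and identification fails.

### 4.3 Iterated Matching

Let $\mathcal X=[0,1]^d$, suppose $|Y|\le B$, and let $n$ be the smaller sample size. The estimator applies an empirical version of $\mathcal M$ repeatedly to a family of curves.

Partition $\mathcal X$ into cubic *blocks* of side $h\asymp(\log n/n)^{1/(2s+d)}$. Partition each block into *cells* of side $\eta h$, where $1/\eta$ is a fixed integer. Let $\Pi$ be the blockwise $L^2$ projection onto polynomials of degree less than $s$.

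The algorithm maintains functions $q_w$, $w\in[w_-,w_+]$, that are nondecreasing in $w$ and continuous in $w$ in the supremum norm. Every such family is extended to $w\in\mathbb R$ by vertical shifts, so that $q_w=q_{w_\pm}+(w-w_\pm)$ beyond the endpoint $w_\pm$.

Start from $q_w\equiv w$ for $|w|\le B$, and set $T=\lceil\log^2n\rceil$. For $j=T,T-1,\dots,1$, take $\lfloor n/(2j^2)\rfloor$ fresh units from each sample and do the following.

1. Smooth the family: $S_w=\max_{w_-\le w'\le w}\Pi q_{w'}$ for $w\in[w_-,w_+]$, extended by vertical shifts.
2. In each cell $I$, let $A_I(w)$ be the average of $\psi(q_w(X_i)-Y_i)$ over the $O$-units with $K_i\in I$. Here $\psi(t)=\min\{1,\max\{0,nt\}\}$.
3. For the $E$-units with $K_i\in I$, compute $t_i=\min\{t:S_t(X_i)\ge Y_i\}$. Let $H_I$ linearly interpolate their order statistics, placed at equally spaced points from 0 to 1.
4. On $I$, set $q^{\rm new}_w=S_{H_I(A_I(w))}$. Take as the new parameter interval one at whose ends $q_w\le-B-1$ and $q_w\ge B+1$.

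Finally, compute the average $A(w)$ of step 2 over all unused $O$-units, of which there are at least $n/6$. Set $\widehat Q(\cdot,\alpha)=q_{\hat w}$, where $\hat w\in[w_-,w_+]$ minimizes $|A(w)-\alpha|$. If a cell ever has fewer than two units from either sample, set $\widehat Q=0$.

## 5 Efficiency Relative to Randomization

**Assumption 4 (Smoothness).** For some $s>0$, each $F(\cdot,u)$ has Hölder norm of order $s$ at most $B$. The derivative $\partial_uF$ is continuous and positive.

**Assumption 5 (Moderate trend).** For some $J\ge1$ and $\kappa\in(0,1)$, $\operatorname{osc}\Phi^Jv\le\kappa^J\operatorname{osc}v$ for all levels $v$.

By Lemma 1(d), Assumption 5 holds if $\lambda\rho<1$. By Lemma 1(c), it also holds for every old algorithm allowed by Assumption 3 once $\tau'$ is uniformly close enough to 1. It is therefore automatic when the two populations are identical.

**Theorem 2.** *Under Assumptions 1–5, for every sufficiently small fixed $\eta$ and all large $n$, with probability at least $1-1/n$,*
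$$
\sup_{x,\alpha}|\widehat Q(x,\alpha)-Q(x,\alpha)|\le C\Big(\frac{\log n}{n}\Big)^{s/(2s+d)}.
$$
*The statement is uniform over structures that share the bounds and moduli of continuity in these assumptions.*

The rate depends only on the smoothness of $F$. The densities describing the old algorithm need only be continuous.

This is Stone's (1982) rate for ordinary regression. A version of the standard lower bound shows that experiments cannot improve on it.

**Theorem 3.** *For each $n$ there is a family of structures satisfying Assumptions 1–5, with no trend, with bounds and moduli independent of $n$, and with a common known $P_O$, such that the following holds for large $n$. Assign treatments to $n$ new units sequentially, using their covariates, all earlier data and any randomization. For every estimator, some structure in the family has*
$$
P\Big(\|\widehat Q-Q\|\ge c(\log n/n)^{s/(2s+d)}\Big)\ge 1/3 .
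$$

## 6 Extensions

### 6.1 Strong Trends

A large trend in one direction preserves identification, but it can slow estimation. Let $\mathcal X$ be finite with at least two points. Fix $\lambda>1$, $\rho\in(0,1)$ and $B\ge\max\{|\mathcal X|,\lambda\}$. Let $\mathcal S$ be the class of structures in which

- $P(K=k)$, $r$, $\tau'$ and the slopes of each $F(x,\cdot)$ lie in $[1/B,B]$;
- $\tau$ is concave and $\tau'\le\lambda$;
- the mixing coefficient (1) is at most $\rho$.

Continuity of $r$ is not required here. Let sample $E$ have size $n$ and sample $O$ have size at least $n$. Let $\varepsilon_n$ be the infimum of those $\varepsilon$ for which some estimator has $P(\|\widehat Q-Q\|\le\varepsilon)\ge3/4$ throughout $\mathcal S$.

**Theorem 4.** *The minimax error satisfies*
$$
\varepsilon_n=n^{-\xi+o(1)},\qquad \xi=\min\Big\{\frac12,\ \frac{\log(1/\rho)}{\log\lambda}\Big\}.
$$
*The same holds if $P_O$ is known.*

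To see where the threshold comes from, trace a structural curve backward through $j$ matching steps. This can lead into a tail containing about $n\lambda^{-j}$ observations, where the relative error is $\lambda^{j/2}/\sqrt n$. Mixing then multiplies that error by $\rho^j$. These terms grow with $j$ exactly when $\lambda\rho^2>1$.

### 6.2 Click Outcomes

Binary outcomes are outside the model of Section 3, but the standard position-based click model has a simple counterpart of the method. Let $\mathcal X$ be finite and $E[Y|K,X,U]=\pi(X)U$, with position effects $\pi>0$. Keep Assumption 1, and suppose $E_E[U|K]=\mu E_O[U|K]>0$ for an unknown $\mu$. Define
$$
W_{kx}=\frac{E_O[Y\,1\{X=x\}\mid K=k]}{E_E[Y\mid K=k]} .
$$
Then
$$
\sum_x \frac{W_{kx}}{\pi(x)}=\frac{E_O[U|K=k]}{\pi(k)\,\mu\,E_O[U|K=k]}=\frac1{\mu\,\pi(k)} .
$$
If $W$ is irreducible, $1/\pi$ is its Perron eigenvector and $1/\mu$ its Perron eigenvalue. This identifies $\mu$ and all ratios of position effects. The eigenvalue is simple, so the plug-in estimates are root-$n$ consistent by the delta method.

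Agarwal et al. (2019) estimate position effects from several rankers whose rankings can be evaluated on the same items. Here the old ranker may use unobserved relevance, and traffic may drift.

## 7 Conclusion

With a scalar unobservable and a common monotone trend, one switch to a deterministic rule can do the work of a randomized experiment. Theorem 1 says exactly when the switch identifies the causal model. Theorems 2–4 show that it matches the experimental rate under a moderate trend, and they quantify the loss under a strong concave trend.

The results have limitations. Randomization remains valid without a scalar index or a common trend, and this method does not. The rule must use the whole range of treatments. Theorems 1–4 assume bounded outcomes and densities, which excludes Gaussian errors. The comparisons concern rates, and the constants worsen as the rule approaches the old algorithm. Finally, I have not determined the optimal rate for a continuous treatment when Assumption 5 fails.

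## Appendix A: Proofs

### A.1 Proof of Lemma 1

The function $R(t|k)=P_O(U\le t|K=k)$ has slope in $[r_-,r_+]$. For $v\le v'$,
$$
R(\Psi v'(k)|k)-R(\Psi v(k)|k)=\int\ell(x|k)\int_{v(x)}^{v'(x)}r(u|x,k)\,du\,\nu(dx).
$$
With $\theta=r_-/r_+$, this gives
$$
\theta L(v'-v)\le\Psi v'-\Psi v\le\theta^{-1}L(v'-v). \tag{2}
$$
Composing with $\tau$ gives the first display in (b). Iterating gives the second, because the $m$-step density is continuous and positive on a compact set. Applying the first display to $v\wedge v'$ and $v\vee v'$ gives the Lipschitz property.

Let $M=\sup v$ and $\mu=\inf v$. Since $\Psi$ fixes constants, (2) gives
$$
M-\Psi v(k)\ge\theta L(M-v)(k),\qquad \Psi v(k')-\mu\ge\theta L(v-\mu)(k').
$$
The right sides are nonnegative and sum to at least $(1-\rho)(M-\mu)$, which proves (d). Similarly, (c) follows by adding
$$
\tau^m(M)-\Phi^mv(k)\ge c_1\nu(M-v),\qquad \Phi^mv(k')-\tau^m(\mu)\ge c_1\nu(v-\mu).
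$$

For (a), let $t=\Psi v(k)\in[\mu,M]$. The function $1\{u\le t\}-1\{u\le v(x)\}$ vanishes unless $u\in[\mu,M]$. Its mean given $K=k$ is zero, so its mean given $K=k'$ is at most $\omega(\operatorname{dist}(k,k'))\operatorname{osc}v$ in absolute value. That mean equals $R(t|k')-R(\Psi v(k')|k')$. The slope bounds for $R$ and $\tau$ finish the proof. ∎

### A.2 Proof of Theorem 1

**Step 1: fixed curves cross if and only if $\Phi$ has a nonconstant fixed point.**

Constant levels do not cross. Conversely, let $v=\Phi v$ be nonconstant. It is continuous by Lemma 1(a), with minimum $\mu$ and maximum $M$. Lemma 1(b) gives
$$
M\le\tau^m(M)-c_1\nu(M-v)<\tau^m(M).
$$
Hence $\tau(M)>M$, and likewise $\tau(\mu)<\mu$. So $\tau$ has a fixed point in $(\mu,M)$, and this constant level is fixed and crosses $v$.

The pair $\mu<M$ also shows that the sufficient condition in the theorem rules out crossing.

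**Step 2: if all fixed points are constant, the structure is identified.**

Take another structure with the same observed laws. The support of $Y$ given $K=x$ in $E$ shows that $\tilde F(x,\cdot)$ and $F(x,\cdot)$ have the same range for almost every $x$, and so for all $x$ by continuity. Let $v_w$ be the level of $\tilde F(\cdot,w)$. It is jointly continuous and strictly increasing in $w$. Assumptions 1 and 2 for the competing structure give
$$
\Phi v_w=v_{\tilde\tau(w)} \tag{3}
$$
almost everywhere, and so everywhere.

Fix $w$. The sequence $w_j=\tilde\tau^{-j}(w)$ is monotone and converges to a fixed point $w_*$ of $\tilde\tau$. By (3), $v_{w_*}$ is fixed, so it is a constant $u_*$ with $\tau(u_*)=u_*$. If $w=w_*$, then $v_w$ is constant. Otherwise suppose that $w_j\downarrow w_*$; the other case is symmetric.

Put $g_j=v_{w_{jm}}$. Then $g_j=\Phi^mg_{j+1}$, and $g_j\downarrow u_*$ uniformly. Let
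$$
a_j=\min g_j-u_*>0,\qquad b_j=\operatorname{osc}g_j,\qquad \Lambda=(\tau^m)'(u_*)>0 .
$$
Lemma 1(b), applied to $u_*\le g_{j+1}$, gives $b_j/a_j\le c_1^{-2}$ for all $j$. Monotonicity, Lemma 1(c) and continuity of $\tau'$ give, as $j\to\infty$,
$$
a_j\ge(\Lambda-o(1))\,a_{j+1},\qquad b_j\le(\Lambda-c_1+o(1))\,b_{j+1}.
$$
So for some $\chi<1$ and all $j\ge j_0$, we have $b_j/a_j\le\chi\,b_{j+1}/a_{j+1}$. The ratios are bounded, so iterating forces $b_{j_0}=0$.

Since $\Phi$ maps constants to constants, $v_w=g_0$ is a constant $\varphi(w)$. The function $\varphi$ is an increasing homeomorphism, and (3) reads $\tau\circ\varphi=\varphi\circ\tilde\tau$.

**Step 3: a nonconstant fixed point $v_*$ produces a second structure.**

Let $w_*=\nu(v_*)\in(0,1)$. Let $\mathcal C$ be the set of continuous maps $(x,w)\mapsto\gamma_w(x)$ from $\mathcal X\times[0,1]$ to $[0,1]$ that are nondecreasing in $w$ and satisfy
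$$
\nu(\gamma_w)=w\ \text{ for all }w,\qquad \gamma_{w_*}=v_* .
$$
This set is closed and convex. It contains the piecewise linear interpolation of $0$, $v_*$ and $1$. Every member has $\gamma_0\equiv0$ and $\gamma_1\equiv1$.

For $\gamma\in\mathcal C$, put $\sigma_\gamma(w)=\nu(\Phi\gamma_w)$. The function $x\mapsto\int\ell(x|k)\nu(dk)$ is continuous, and it is positive by connectedness. Lemma 1(b) therefore gives, for $w<w'$ and uniformly over $\mathcal C$,
$$
\|\Phi\gamma_{w'}-\Phi\gamma_w\|\le C(w'-w),\qquad \sigma_\gamma(w')-\sigma_\gamma(w)\ge c(w'-w). \tag{4}
$$
Thus $\sigma_\gamma$ is a bi-Lipschitz homeomorphism of $[0,1]$ that fixes $w_*$.

Define $(\mathcal T\gamma)_w=\Phi\gamma_{\sigma_\gamma^{-1}(w)}$. Then $\mathcal T$ maps $\mathcal C$ into itself. It is continuous by (4) and the Lipschitz property of $\Phi$. Its image is equicontinuous, in $w$ by (4) and in $x$ by Lemma 1(a). By the Arzelà–Ascoli and Schauder theorems, $\mathcal T$ has a fixed point $\gamma$. With $\sigma=\sigma_\gamma$, this means $\Phi\gamma_w=\gamma_{\sigma(w)}$. Lemma 1(b) then gives
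$$
\gamma_{\sigma^m(w')}-\gamma_{\sigma^m(w)}\ge c_1(w'-w),
$$
so $\gamma$ is strictly increasing in $w$.

Set $\tilde F(x,w)=F(x,\gamma_w(x))$ and $\tilde\tau=\sigma$. Define $\tilde U$ in sample $O$ by $\gamma_{\tilde U}(X)=U$. It has full conditional support, and the new structure reproduces $P_O$. It also reproduces $P_E$, because
$$
P_O(\tilde U\le w\mid K=k)=P_E\big(Y\le F(k,\Phi\gamma_w(k))\mid K=k\big)=P_E\big(Y\le\tilde F(k,\sigma(w))\mid K=k\big).
$$
The curve $\tilde F(\cdot,w_*)$ has nonconstant level, so this structure is not a relabeling of the true one. ∎

### A.3 Proof of Theorem 2

Until Step 4, constants do not depend on $\eta$. Take $n$ so large that the moduli of $\ell r$ and $\partial_uF$, evaluated at the diameter of a cell, are at most $\eta$. Extend each $F(x,\cdot)$ to $\mathbb R$ with slope 1. Every real function $q$ then has a level $v$. Write $\bar v$ for its truncation to $[0,1]$.

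For levels in $[0,1]$, define $N(v)=\max_{0\le i<J}\kappa^{-i}\operatorname{osc}\Phi^iv$. It vanishes on constants. Assumption 5 and Lemma 1 give
$$
\operatorname{osc}v\le N(v),\qquad N(\Phi v)\le\kappa N(v),\qquad |N(v)-N(v')|\le C\|v-v'\|. \tag{5}
$$
Measure the error of a family with levels $v_w$ by $D=\sup_{w\in\mathbb R}N(\bar v_w)+\beta$, where
$$
\beta=\max\Big\{\|v_{w_-}\|,\ \|v_{w_+}-1\|,\ \sup_{w_-\le w\le w_+}\|v_w-\bar v_w\|\Big\}.
$$
Initially $D\le C$. I now bound the effect of round $j$.

**Step 1: smoothed curves have nearly constant level within a cell.**

Equivalence of norms on polynomials of fixed degree and Taylor's theorem give
$$
\|\Pi g\|\le C\|g\|,\qquad \operatorname{osc}_I\Pi g\le C\eta\|g\|,\qquad \|\Pi F(\cdot,u)-F(\cdot,u)\|\le Ch^s .
$$
For $w\in[w_-,w_+]$ there is $u\in[0,1]$ with $\|q_w-F(\cdot,u)\|\le CD$. We can take $u=0$ at $w_-$ and $u=1$ at $w_+$. For any constant $z$ with $|z|\le C(D+h^s)$, it follows that $\Pi q_w+z=F(\cdot,u)+e$, where
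$$
\|e\|\le C(D+h^s),\qquad \operatorname{osc}_Ie\le C(\eta D+h^s).
$$
The level $v$ of this function satisfies $\|v-u\|\le C\|e\|$. For $x,x'\in I$,
$$
F(x',v(x'))-F(x',v(x))=e(x')-e(x)+\int_u^{v(x)}\big[\partial_uF(x,t)-\partial_uF(x',t)\big]dt .
$$
Hence $\operatorname{osc}_Iv\le\zeta:=C(\eta D+h^s)$.

Now let $t$ lie between the smallest and largest $t_i$ in $I$. Then $S_t$ is a pointwise supremum of functions $\Pi q_w+z$. The shift satisfies $|z|\le C(D+h^s)$, by the bounds at $w_\pm$ and because
$$
S_{t_i}(X_i)=Y_i\in[F(X_i,0),F(X_i,1)].
$$
Taking suprema preserves a bound on oscillation, so the level of $S_t$ oscillates by at most $\zeta$ on $I$. Comparison with the two extreme $t_i$ shows that this level also lies in $[-\zeta,1+\zeta]$ on $I$.

**Step 2: sampling error.**

By Chernoff's bound, with probability at least $1-n^{-2}$, every cell receives at least $cn(\eta h)^d/j^2$ units from each sample in every round $j$.

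Condition on earlier rounds and on cell membership. Within a cell, the $t_i$ are i.i.d. with a continuous law. The thresholds $\min\{w:q_w(X_i)\ge Y_i\}$ of the $O$-units are i.i.d., as are those obtained with $Y_i+1/n$ in place of $Y_i$. The empirical distribution functions of these two sets of thresholds bracket $A_I$, and their expectations differ by at most $C/n$.

For $n'$ i.i.d. observations, the empirical distribution function has uniform error above $t$ with probability at most $2e^{-2n't^2}$ (Massart, 1990). Interpolating the order statistics adds at most $2/n'$. A union bound shows that, with probability at least $1-1/(2n)$, for all rounds, cells and $w$,
$$
\big|P_E(Y\le q_w^{\rm new}(X)\mid K\in I)-P_O(Y\le q_w(X)\mid K\in I)\big|\le\delta_j:=Cj\eta^{-d/2}h^s. \tag{6}
$$
These probabilities refer to a new unit, with the estimated functions held fixed.

**Step 3: one round contracts the error.**

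Let $G(\cdot|k)$ be the distribution function of $U$ given $K=k$ in $E$. Its slope is bounded below on $[0,1]$. The two probabilities in (6) are the averages of $G(\bar v_w^{\rm new}(k)|k)$ and $G(\Phi\bar v_w(k)|k)$ under the same law on $I$.

So $\bar v^{\rm new}_w-\Phi\bar v_w$ can be neither above $C\delta_j$ throughout $I$ nor below $-C\delta_j$ throughout $I$. Its oscillation on $I$ is at most $\zeta+C\eta D$, by Step 1 and Lemma 1(a). Step 1 also bounds the truncation error by $\zeta$. Therefore, for $w$ in the new parameter interval,
$$
\|v_w^{\rm new}-\Phi\bar v_w\|\le\epsilon:=C(\eta D+\delta_j).
$$
At the two ends of that interval, $\Phi\bar v_w$ is identically 0 and 1, so $\beta^{\rm new}\le\epsilon$. Inside the interval, (5) gives $N(\bar v_w^{\rm new})\le\kappa D+C\epsilon$. Outside it, $\bar v_w^{\rm new}$ is within $\epsilon$ of 0 or 1, so $N(\bar v_w^{\rm new})\le C\epsilon$. Altogether,
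$$
D^{\rm new}\le(\kappa+C\eta)D+C\delta_j .
$$

**Step 4: conclusion.**

Fix $\eta$ with $\kappa_1=\kappa+C\eta<1$. After the last round,
$$
D\le C\kappa_1^T+C\sum_{j\ge1}\kappa_1^{j-1}\delta_j\le Ch^s .
$$
Every $q_w$ with $w\in[w_-,w_+]$ is thus within $Ch^s$ of some $F(\cdot,u_w)$, with $u_{w_-}=0$ and $u_{w_+}=1$.

As in Step 2, with probability at least $1-1/(2n)$ the final average satisfies $|A(w)-P_O(U\le u_w)|\le Ch^s$ for all such $w$. Since $A$ is continuous, $|A(\hat w)-\alpha|\le Ch^s$ for every $\alpha$. The density of $U$ is bounded below, so $u_{\hat w}$ is within $Ch^s$ of the $\alpha$-quantile of $U$. Hence $\|\widehat Q-Q\|\le Ch^s$. ∎

### A.4 Proof of Theorem 3

Divide the cube into $b=h^{-d}$ blocks with corners $x_j$. Let $\phi\ne0$ be smooth, supported inside the unit cube, with $\int\phi=0$ and sufficiently small Hölder norm. For $\sigma\in\{-1,1\}^b$, put
$$
f_\sigma(x)=h^s\sum_j\sigma_j\phi\big((x-x_j)/h\big),\qquad F_\sigma(x,u)=u+f_\sigma(x)\,u(1-u).
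$$
In $O$, let $Z=K$ and $X$ be independent and uniform, and let $r(u|x,k)=\partial_uF_\sigma(x,u)\in[1/2,3/2]$. Then $(K,X,Y)$ is uniform for every $\sigma$. Since $\int f_\sigma=0$, $U$ is uniform and independent of $Z$, so $Q=F_\sigma$. With no trend, the assumptions hold uniformly, and $\rho\le2/3$.

An estimate with error below $h^s\|\phi\|/4$ recovers $\sigma$ exactly. Give $\sigma$ the uniform prior. An experimental unit treated with $x$ has outcome density
$$
\big((1+f_\sigma(x))^2-4f_\sigma(x)y\big)^{-1/2}=1+O(h^s),\qquad y\in[0,1].
$$
The assignment probabilities cancel from the posterior. The posterior therefore makes the signs independent, with log odds $\Lambda_j$.

Summing conditional Kullback–Leibler divergences over units gives $\sum_jE[\sigma_j\Lambda_j]\le Cnh^{2s}$. Also $E[e^{-\sigma_j\Lambda_j}]=1$, as this is the mean of a likelihood ratio. Since $|y|\le y+2e^{-y}$,
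$$
E\Big[b^{-1}\sum_j|\Lambda_j|\Big]\le a:=Cnh^{2s+d}+2 .
$$
By the Markov and Jensen inequalities, $\sum_je^{-|\Lambda_j|}\ge be^{-2a}$ with probability at least $1/2$. The probability of recovering $\sigma$ is therefore at most
$$
E\prod_j\big(1+e^{-|\Lambda_j|}\big)^{-1}\le\frac12+\frac1{1+be^{-2a}} .
$$
Take $h\sim(c\log n/n)^{1/(2s+d)}$ with $c$ small. Then $be^{-2a}\to\infty$, and the claim follows. ∎

### A.5 Proof of Theorem 4

**Upper bound.** Let $\delta=C_0\log n/n$. Consider the probabilities $p$ of the events $\{K=k,X=x,Y\le y\}$ in both samples, and their empirical versions $\hat p$. Choose any structure in $\mathcal S$ with $|\sqrt p-\sqrt{\hat p}|\le\sqrt\delta$ for all these events, and report its $Q$.

For large $C_0$, the true structure qualifies with probability at least $1-1/n$. This follows from Chernoff's bound on a grid of probabilities with spacing $1/n$, together with monotonicity in $y$. Work on this event. Mark the fitted structure with tildes, and let $v_w$ be the true level of $\tilde F(\cdot,w)$, truncated to $[0,1]$.

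In either sample, the square roots of the fitted and true probabilities of any event $\{K=k,\,Y\le q(X)\}$ differ by at most $C\sqrt\delta$. In both structures, the map $\sqrt u\mapsto P_E(K=k,U\le u)^{1/2}$ is bi-Lipschitz. The fitted structure satisfies its own matching equation exactly. These facts give
$$
\big\|\sqrt{v_{\tilde\tau(w)}}-\sqrt{\Phi v_w}\big\|\le C\sqrt\delta,\qquad cw\le v_w\le Cw\quad\text{for }w\ge C_1\delta, \tag{7}
$$
where $C_1$ is a large constant.

Put $\operatorname{rel}v=\operatorname{osc}v/\min v$. Lemma 1(d) uses no continuity and gives $\operatorname{rel}\Psi v\le\rho\operatorname{rel}v$. By concavity, $\tau(u)/u$ is nonincreasing, so applying $\tau$ does not increase $\operatorname{rel}$. With (7), for $w\ge C_1\delta$,
$$
\operatorname{rel}v_w\le C,\qquad \operatorname{rel}v_{\tilde\tau(w)}\le\rho\operatorname{rel}v_w+C\sqrt{\delta/\tilde\tau(w)} .
$$
Since $\tilde\tau^{-j}(w)\ge\lambda^{-j}w$, we can iterate backward $j_*=\lfloor\log_\lambda(w/(C_1\delta))\rfloor$ times:
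$$
\operatorname{rel}v_w\le C\rho^{j_*}+C\sqrt{\delta/w}\sum_{j<j_*}(\rho\sqrt\lambda)^j\le C(\delta/w)^\xi\log n .
$$
Thus $\operatorname{osc}v_w\le C\delta^\xi\log n$. For $w<C_1\delta$, monotonicity gives $v_w\le C\delta$, so the same bound holds.

If $w$ is the fitted $\alpha$-quantile of $\tilde U$, then $P_O(U\le v_w(X))=\alpha+O(\sqrt\delta)$. So $v_w$ is uniformly within $C\delta^\xi\log n$ of the true $\alpha$-quantile of $U$.

Finally, truncation changes $\tilde F$ by at most $C\sqrt\delta$. Indeed, the fitted $P_E$ puts mass at most $C\sqrt\delta$ outside the true support, and its density is bounded below on its own support. Hence $\|\widehat Q-Q\|\le C\delta^\xi\log n$.

**Lower bound.** Fix $\rho_0\in(0,\rho)$ and put $\xi_0=\log(1/\rho_0)/\log\lambda$. Choose a concave $C^2$ trend with $\tau(u)=\lambda u$ on a small interval $[0,2u_1]$ and with $1/2\le\tau'(1)<1$.

The first structure has $K$ uniform, $F(x,u)=u$, $r\equiv1$ and
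$$
Lv=\rho_0v+(1-\rho_0)\nu(v).
$$
Its mixing coefficient is $\rho_0$, and $\Phi v=\tau(Lv)$.

For the second structure, take a function $e$ on $\mathcal X$ with $\nu(e)=0$ and $\|e\|=1$. For small $\epsilon$ and $0<w_0\le u_1$, define
$$
\gamma_w=w+g(w)e,\qquad g(w)=\epsilon w\min\{1,(w_0/w)^{\xi_0}\},\qquad 0\le w\le\lambda u_1 .
$$
For $w\ge w_0$ we have $g(\lambda w)=\lambda\rho_0g(w)$. So $\Phi\gamma_w=\gamma_{\tau(w)}$ on $[w_0,u_1]$. Use this identity to define $\gamma_w$ recursively for all larger $w<1$.

I claim that $\partial_w\gamma=1+O(\epsilon)$ almost everywhere. This is clear for $w\le\lambda u_1$. Differentiating the recursion gives
$$
(\partial_w\gamma)_{\tau(w)}=\frac{\tau'(L\gamma_w)}{\tau'(w)}\,L(\partial_w\gamma)_w .
$$
The operator $L$ averages, and the factor in front is $\exp(O(\|\gamma_w-w\|))$. Along an orbit starting in $[u_1,\lambda u_1]$, the distance $\|\gamma_w-w\|$ begins at $\epsilon$ or less and grows by at most a factor $\lambda$ per step. After a bounded number of steps, $w$ and all coordinates of $\gamma_w$ lie in a neighborhood of 1 where $\tau$ is a strict contraction. The distances therefore sum to $O(\epsilon)$. This proves the claim and shows that $\gamma_w\to1$ as $w\to1$.

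The second structure keeps the law of $K$, the kernel $L$ and the trend $\tau$. It has $\tilde F(x,w)=\gamma_w(x)$ and $\tilde r(w|x,k)=\partial_w\gamma_w(x)$, and it belongs to $\mathcal S$ for small $\epsilon$.

The two structures have the same $P_O$. Given $K=k$, their laws in $E$ agree above $\gamma_{\lambda w_0}(k)$, because the matching identity holds for $w\ge w_0$. The remaining region has mass $O(w_0)$, and there the density ratio is $1+O(\epsilon)$. The squared Hellinger distance between the full data sets is thus $O(n\epsilon^2w_0)$.

At $\alpha=u_1$, the two targets differ in supremum norm by $g(u_1)\ge c\epsilon w_0^{\xi_0}$. Apply Le Cam's two-point bound twice.

- With $\epsilon$ fixed and $w_0=c/n$, it gives $\varepsilon_n\ge cn^{-\xi_0}$.
- With $\epsilon=c/\sqrt n$ and $w_0=u_1$, it gives $\varepsilon_n\ge cn^{-1/2}$.

Letting $\rho_0\uparrow\rho$ completes the proof. ∎
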